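\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\UAut}{\operatorname{UAut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
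\newcommand{\fv}{\mathfrak v}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Om}{\Omega}

\title[The linearized Lazard logarithm]{The linearized Lazard logarithm and unipotent automorphisms of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $H$ a finite group of exponent $p$ and class at
most $p-2$. Tuzzolo proved that each unipotent automorphism of $\Fp H$ moves
the Hertweck--Soriano relation module in the same way as some automorphism of
$H$, and he identified the resulting group of transformations in terms of the
second homology of the Lazard Lie algebra. We give a short proof of the whole
theorem. Its main tool is the linear extension of Lazard's bijection
$g\mapsto\log g$ to the group algebra. This replaces the structure theory
behind the original proof: we use no dimension subgroups, no restricted
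enveloping algebras and no Poincar\'e--Birkhoff--Witt theorem. The only
theorems quoted are the Lazard correspondence and Hopf's formula, both of
which already enter the statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Can an automorphism of a group algebra move the relations of the group in a
way that no automorphism of the group can? The question comes from the
\emph{modular isomorphism problem}, which asks whether a finite $p$-group $G$
can be recovered from the algebra $\Fp G$. It can when $G$ is abelian
\cite{Des56}, and in many other cases collected in \cite{Mar22}. For $p=2$
there are counterexamples \cite{GLMdR22}.

Hertweck and Soriano \cite{HS07} made the question precise. A finite
$p$-group $H$ has a universal central Frattini extension
$1\to V\to E\to H\to1$, and the group $\Aut(\Fp H)$ acts on the
\emph{relation module} $V$. The orbits of $\Aut(H)$ on subspaces of $V$
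classify the central Frattini extensions of $H$, while those of
$\Aut(\Fp H)$ classify their \emph{small group rings}. To compare the two,
one studies the group $\UAut(\Fp H)$ of \emph{unipotent} automorphisms, which
act trivially on $\I/\I^2$ for the augmentation ideal $\I$, and its image
$U(H)$ in $GL(V)$. Tuzzolo \cite{Tuz26a} determined $U(H)$ for groups of
exponent $p$ and small class. We give a simpler proof of his result.

\subsection*{The main theorem}
Write $\fl(H)$ for the Lazard Lie algebra of $H$. For a Lie algebra $\fg$,
let $\Der_{>0}(\fg)$ be the space of derivations with image in $[\fg,\fg]$.
Let $\Om(\mu)$ be the endomorphism of $H_2(\fl(H))$ induced by a derivation
$\mu$. Full definitions are in Section~\ref{sec:prelim}.

\begin{introthm}[{\cite[Theorem~1]{Tuz26a}}]\label{thmA}
Let $p$ be an odd prime, let $H$ be a finite group of exponent $p$ and class
$c\le p-2$, and put $\fl=\fl(H)$.
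\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $\alpha\in\UAut(\Fp H)$ there is $\mu\in\Der_{>0}(\fl)$ such
that $\alpha$ and the automorphism $\exp(\mu)$ of $H$ induce the same map on
$V$.
\item There is a canonical isomorphism from $C(V)=V\cap[E,E]$ onto
$H_2(\fl)$. The action of $U(H)$ on $C(V)$ is faithful, and under this
isomorphism
\[
U(H)=\exp\bigl(\Om(\Der_{>0}(\fl))\bigr),\qquad
|U(H)|=p^{\,\dim\Om(\Der_{>0}(\fl))}.
\]
\item The group $U(H)$ is trivial exactly when $\Om$ vanishes on
$\Der_{>0}(\fl)$.
\item If $\fl$ is graded, then two central Frattini extensions of $H$ with
isomorphic small group rings are isomorphic.
\end{enumerate}
\end{introthm}

As in \cite[Corollary~4.5]{Tuz26a}, a grading is required to be generated in
degree one, and an isomorphism of small group rings is required to respect
their distinguished ideals.

We keep Tuzzolo's outline: take the logarithm of $\alpha$, project it to a
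Lie algebra, and exponentiate. In \cite{Tuz26a} the work lies in constructing
the projection. The Lie algebra is first embedded in a truncated group
algebra by Jennings' theorem. That algebra is then decomposed into
symmetrized powers by Quillen's theorem and the restricted
Poincar\'e--Birkhoff--Witt theorem, and the decomposition is shown to be
compatible with the filtration and with the ideal defining the small group
ring. Control of $V$ requires, in addition, the Hall--Petrescu formula and a
theorem of Passi and Sehgal. The sequel \cite{Tuz26b}, which solves the
modular isomorphism problem for groups of exponent $p$ and class less than
$p$, also projects a logarithm and also builds on the theorems of Jennings
and Quillen.

Our observation is that the projection can be written down on the group
basis. If $G$ has exponent $p$ and class less than $p$, and $\fg$ is its Lie
algebra, put
\begin{equation}\label{eq:pi}
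\pi:\Fp G\longrightarrow\fg,\qquad
\pi\Bigl(\sum a_g\,g\Bigr)=\sum a_g\log g .
\end{equation}
This map commutes with conjugation because $\log$ does. It sends $\I^n$ into
$\gamma_n(\fg)$ by inclusion and exclusion. It passes to the small group ring
because $\log(zg)=\log z+\log g$ for central $z$. These facts replace the
decomposition, and the embedding of $\fg$ becomes a consequence of them. They
also replace Quillen's theorem in part (4). The $p$-th powers in $V$, which
$\pi$ does not see, are handled in the ring $\Fp[\zeta]/(\zeta^{p+1})$.

The map $\pi$ has a classical counterpart. In characteristic zero the
projection of an enveloping algebra onto its Lie algebra is the Eulerian
idempotent \cite{Sol68}, which is known to send $e^x$ to $x$ (see
\cite[Remark~1.2]{BS17}). For the same reason $\pi$ coincides with the
projection of \cite[Lemma~4.2]{Tuz26a}. The simplification comes from taking
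\eqref{eq:pi} as the definition. The vanishing of $\pi$ on $\I^p$ says that
$\log$ is a polynomial map in the sense of Passi \cite{Pas79}. Equivariant
retractions were used earlier by Campos, Petersen, Robert-Nicoud and Wierstra
\cite{CPRW} to recover a nilpotent Lie algebra of characteristic zero from
its enveloping algebra.

\subsection*{Consequences}
The proof gives a formula for the derivation in part (1) that mentions
neither $E$ nor any truncation. By Proposition~\ref{prop:formula} one may
take
\begin{equation}\label{eq:mu}
\mu(\log h)=\sum_{j,k=1}^{p-1}\frac1{jk}\,\pi\bigl(\alpha^j(h^k)\bigr)
\qquad(h\in H).
\end{equation}

\subsection*{Conventions}
The prime $p$ is odd and $K=\Fp$. Apart from the free group $F$, groups are
finite $p$-groups. We write $G^p$ for the subgroup generated by $p$-th powers
and $\gamma_n$ for the lower central series. The maximal ideal of a local
algebra $B$ is $\I(B)$, or just $\I$; recall that $g\mapsto g-1$ induces
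$G/\Phi(G)\cong\I(KG)/\I(KG)^2$. The series $\exp$ and $\log$ are truncated
to their terms of degree less than $p$. We often use that a polynomial of
degree less than $p$, with coefficients in a $K$-space, is determined by its
values on $K$.

\section{Preliminaries}\label{sec:prelim}

This section sets up the objects in Theorem~\ref{thmA}. Nothing in it is new,
but we include the short proofs.

\subsection{The Hertweck--Soriano frame}
The material here is from \cite{HS07}. Write $H=F/R$, where $F$ is free on
$x_1,\dots,x_d$ and $R\le F^p[F,F]$. The images of the $x_i$ in quotients of
$F$ keep their names. Set
\[
E=F/[F,R]R^p,\qquad V=R/[F,R]R^p .
\]
A \emph{central Frattini extension} of $H$ is a group $G$ with a central
elementary abelian subgroup $A\le\Phi(G)$ such that $G/A=H$. Lifting the
$x_i$ to $G$ identifies $(G,A)$ with $(E/U,V/U)$ for some subspace $U$ of
$V$.

The \emph{small group ring} of $(G,A)$ is the algebra
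$s(G,A)=KG/\I(KA)\I(KG)$, with the kernel $\{A-1\}$ of $s(G,A)\to KH$ as
distinguished ideal. In this algebra $(a-1)g=g(a-1)=a-1$ for $a\in A$ and
$g\in G$. So $\{A-1\}$ is annihilated by $\I$ on both sides, and
$a\mapsto a-1$ is a homomorphism from $A$ onto $\{A-1\}$. It is injective:
if $\tau$ runs over a transversal of $A$ containing $1$, the linear map
$KG\to A$, $a\tau\mapsto a$, kills $\I(KA)\I(KG)$ and sends $a-1$ to $a$.

Put $s=s(E,V)$, and identify $V$ with the central subgroup $1+\{V-1\}$ of
$s^\times$. Then $s(E/U,V/U)=s/\{U-1\}$.

\begin{lemma}[lifting]\label{lem:lift}
Let $\alpha\in\Aut(KH)$ and let $u_i\in s$ be any preimage of $\alpha(x_i)$.
Then $x_i\mapsto u_i$ defines an automorphism $\hat\alpha$ of $s$ that
preserves $V$, and it is unipotent if $\alpha$ is. Its restriction
\[
\rho(\alpha):V\to V,\qquad r(x_1,\dots,x_d)\mapsto r(u_1,\dots,u_d)
\quad(r\in R),
\]
depends only on $\alpha$, and $\rho:\Aut(KH)\to GL(V)$ is a homomorphism.
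\end{lemma}
\begin{proof}
The $u_i$ lie in $1+\I(s)$. For $r\in R$ the unit $r(u)$ maps to $1$ in $KH$,
so it lies in $V$. Hence the substitution kills $[F,R]R^p$, and then
$\I(KV)\I(KE)$, and so defines an endomorphism $\hat\alpha$. As
$V\le\Phi(E)$, the algebras $s$ and $KH$ have the same $\I/\I^2$, and
$\hat\alpha$ acts there as $\alpha$ does. Thus $\hat\alpha$ is onto, hence
bijective. Another choice multiplies the $u_i$ by elements of $V$. This does
not change $r(u)$, since the exponent sums of $r$ are divisible by $p$.
Finally, a composite of lifts is a lift of the composite.
\end{proof}

By definition $U(H)=\rho(\UAut(KH))$. We regard $\Aut(H)$ as a subgroup of
$\Aut(KH)$.

\begin{lemma}\label{lem:orbits}
If $\rho(\Aut(KH))=\rho(\Aut(H))$, then central Frattini extensions of $H$
with isomorphic small group rings are isomorphic.
\end{lemma}
\begin{proof}
An isomorphism of small group rings $\theta:s/\{U-1\}\to s/\{U'-1\}$ induces
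some $\alpha\in\Aut(KH)$. If we choose $u_i$ over $\theta(x_i)$, then
$\hat\alpha$ induces $\theta$, so $\rho(\alpha)U=U'$. Write
$\rho(\alpha)=\rho(\beta)$ with $\beta\in\Aut(H)$. Sending each $x_i$ to a
preimage of $\beta(x_i)$ in $E$ defines an automorphism of $E$ that acts on
$V$ as $\rho(\beta)$. It induces $(E/U,V/U)\cong(E/U',V/U')$.
\end{proof}

\subsection{The Lazard correspondence}\label{subsec:lazard}
We quote the following from \cite{Laz54}; see also
\cite[Chapters~9 and~10]{Khu98}. Finite $p$-groups of class less than $p$
form a category equivalent to that of Lie rings of $p$-power order and class
less than $p$. A group $G$ is related to its Lie ring $\fg$ by a natural
bijection $\log:G\to\fg$. It turns the group law into the
Baker--Campbell--Hausdorff series, whose terms of degree less than $p$ have
denominators prime to $p$. For $g,h\in G$, central $z$ and integers $t$,
\begin{equation}\label{eq:log}
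\log g^t=t\log g,\qquad
\log(ghg^{-1})=\exp(\ad\log g)(\log h),\qquad
\log(zg)=\log z+\log g .
\end{equation}
Normal subgroups correspond to ideals, compatibly with quotients, centres and
commutators. Groups of exponent $p$ correspond to Lie algebras over $K$, and
so the free objects of a given class and rank on the two sides correspond.

Let $B=K\oplus\I$ be a finite algebra with $\I^p=0$. By the
Baker--Campbell--Hausdorff identity, the Lie ring of the group $1+\I$ is $\I$
with the bracket $ab-ba$, the bijection being the series $\log$. By
functoriality, every homomorphism $G\to1+\I$ therefore has the form
\begin{equation}\label{eq:lambda}
g\longmapsto\exp\bigl(\lambda(\log g)\bigr)
\quad\text{for a unique Lie homomorphism }\lambda:\fg\to\I .
\end{equation}

The next lemma is standard; its associative case is
\cite[Lemma~4.1]{Tuz26a}.

\begin{lemma}\label{lem:exp}
Let $N$ be an associative or Lie algebra over $K$ with $N^p=0$, where $N^n$
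is the span of the products of $n$ elements. Then $\exp$ and $\log$ are
inverse bijections between the derivations with image in $N^2$ and the
automorphisms that are trivial on $N/N^2$.
\end{lemma}
\begin{proof}
If $T$ is such a derivation, or $1+T$ is such an automorphism, then
$T(N^n)\subseteq N^{n+1}$ for all $n$. Every linear map with this property
has $T^{p-1}=0$, so $\exp$ and $\log$ are inverse bijections between these
maps $T$ and the maps $1+T$. For such a $T$ and $a,b\in N$, compare
\[
\exp(tT)(ab)\qquad\text{and}\qquad\exp(tT)(a)\cdot\exp(tT)(b).
\]
Both are polynomials in $t$ of degree less than $p$, as
$T^ia\cdot T^jb\in N^{i+j+2}$. If $T$ is a derivation, they are equal by the
Leibniz formula for $T^k$. If $\exp T$ is an automorphism, then so are its
powers $\exp(tT)$, $t\in K$. The two polynomials are then equal, and their
coefficients of $t$ show that $T$ is a derivation.
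\end{proof}

\subsection{The action on homology}\label{subsec:Omega}
For the rest of the paper $H$ has exponent $p$ and class $c\le p-2$, and
$\fl=\fl(H)$. The Lie algebra $\ff$ of $F/F^p\gamma_{c+2}(F)$ is free
nilpotent of class $c+1$. The image of $R$ corresponds to an ideal
$\fr\subseteq\gamma_2(\ff)$ with $\ff/\fr=\fl$. Set
\[
\fe=\ff/[\ff,\fr],\qquad\fv=\fr/[\ff,\fr].
\]
Hopf's formula \cite[Chapter~VII]{HiSt97} says that $\fv=H_2(\fl)$. Cutting
off the free Lie algebra at class $c+1$ does not affect this quotient,
because $\fl$ has class $c$.

Since $\gamma_{c+2}(F)\le[F,R]$, the group corresponding to $\fe$ is
$F/F^p[F,R]=E/E^p$, and $\fv$ corresponds to its central subgroup $V/E^p$.
We thus have a canonical linear surjection with kernel $E^p$,
\[
V\longrightarrow\fv,\qquad v\longmapsto\bar v=\log(vE^p).
\]

A derivation $\mu\in\Der_{>0}(\fl)$ lifts to $\ff$ by choosing values on the
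generators. The lift preserves $\fr$, so it induces
$\delta\in\Der_{>0}(\fe)$ with $\delta(\fv)\subseteq\fv$. Two derivations of
$\fe$ inducing $\mu$ differ by one with central values, and such a derivation
kills $\gamma_2(\fe)\supseteq\fv$. So $\Om(\mu)=\delta|_\fv$ is well defined.
It is linear in $\mu$, and $\Om(\mu)^{p-1}=0$.

\section{Exponent $p$: two quotients of the relation module}\label{sec:expp}

We show that an element of $U(H)$ is determined by what it does modulo $E^p$.

\begin{proposition}\label{prop:split}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $V=C(V)\times E^p$.
\item If $\alpha\in\UAut(KH)$, then $\rho(\alpha)v\in v\,C(V)$ for all
$v\in V$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $E$ has class at most $c+1<p$; let $\fg$ be its Lie ring. The ideal
$p\fg$ corresponds to $E^p\le V$, so it is central and
$p[\fg,\fg]=[p\fg,\fg]=0$. As $\fg$ is additively generated by $[\fg,\fg]$
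and the $\log x_i$, we get $E^p=\langle x_1^p,\dots,x_d^p\rangle$.

Let $\Lambda=K[\zeta]/(\zeta^{p+1})$. In the abelian group $1+\zeta\Lambda$
we have
\begin{equation}\label{eq:frob}
(1+a\zeta+\cdots)^p=1+a\zeta^p\qquad(a\in K).
\end{equation}
The substitution $x_i\mapsto1+\zeta$, $x_j\mapsto1$ for $j\ne i$, therefore
sends $R$ into $1+K\zeta^p$, and so defines an algebra homomorphism
$\psi_i:s\to\Lambda$. The $\psi_i$ are trivial on $[E,E]$. Together they are
injective on $E^p$, since $\psi_i(\prod_j x_j^{pm_j})=1+m_i\zeta^p$. Hence
$E^p\cap[E,E]=1$. As $E^p\le V\le E^p[E,E]$, this proves (1), and shows that
$C(V)$ is the common kernel of the $\psi_i$ on $V$.

For (2), the homomorphisms $E\to1+\zeta\Lambda$ given by $\psi_i$ and
$\psi_i\hat\alpha$ agree modulo $\zeta^2$, because $\hat\alpha$ is unipotent.
By \eqref{eq:frob} they agree on $p$-th powers, and both kill commutators. So
they agree on $V$.
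\end{proof}

\begin{lemma}[group automorphisms]\label{lem:group}
For $\mu\in\Der_{>0}(\fl)$, the map $\beta=\exp(\mu)$ is an automorphism of
$H$ lying in $\UAut(KH)$, and
$\overline{\rho(\beta)v}=\exp(\Om(\mu))\,\bar v$ for all $v\in V$.
\end{lemma}
\begin{proof}
Lift $\mu$ to $\delta\in\Der_{>0}(\fe)$. By Lemma~\ref{lem:exp},
$\sigma=\exp(\delta)$ is an automorphism of $\fe$, hence of $E/E^p$. It
induces $\beta$ on $H$, and $\beta$ is trivial modulo $[H,H]$. In
Lemma~\ref{lem:lift} take $u_i\in E$ over $\sigma(x_i)$. Then $r(u)$ reduces
modulo $E^p$ to $\sigma(r(x))$, and $\sigma|_\fv=\exp(\Om(\mu))$.
\end{proof}

\section{The linearized logarithm and the main theorem}\label{sec:main}

\subsection{The linearized logarithm}
Let $G$ be a group of exponent $p$ and class less than $p$, with Lie algebra
$\fg$, and let $Z$ be a central subgroup. Set
\[
B=KG\big/\bigl(\I(KG)^p+\I(KZ)\I(KG)\bigr).
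\]
By \eqref{eq:lambda}, the natural map $G\to1+\I(B)$ gives a Lie homomorphism
$\lambda:\fg\to\I(B)$.

\begin{lemma}[retraction]\label{lem:pi}
The linear extension $\pi:KG\to\fg$ of $\log$ factors through $B$. For
$n\ge1$, $x\in\fg$ and $u\in B$ it satisfies
\[
\pi(\I^n)\subseteq\gamma_n(\fg),\qquad \pi(\lambda x)=x,\qquad
\pi[\lambda x,u]=[x,\pi u].
\]
\end{lemma}
\begin{proof}
The ideal $\I^n$ is spanned by the products $(g_1-1)\cdots(g_n-1)$, and
\[
\pi\bigl((g_1-1)\cdots(g_n-1)\bigr)
=\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}\log\prod_{i\in S}g_i .
\]
Now $\log(g_1\cdots g_n)$ is a fixed Lie polynomial in the $y_i=\log g_i$,
and the term indexed by $S$ comes from it by setting $y_i=0$ for $i\notin S$.
In the alternating sum, every bracket that omits some $y_i$ cancels. The
remaining brackets lie in $\gamma_n(\fg)$. In particular $\pi(\I^p)=0$. For
$z\in Z$ we also have $\pi((z-1)(g-1))=\log(zg)-\log z-\log g=0$. So $\pi$
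factors through $B$.

Let $x=\log g$ and $t\in K$. The image of $g^t$ in $B$ is $\exp(t\lambda x)$,
so \eqref{eq:log} gives
\[
\pi\bigl(\exp(t\lambda x)\bigr)=tx,\qquad
\pi\bigl(\exp(t\lambda x)\,u\,\exp(-t\lambda x)\bigr)=\exp(t\ad x)(\pi u).
\]
The second identity holds for $u\in G$, and hence for all $u$ by linearity.
Since $\I(B)^p=0$, all four expressions are polynomials in $t$ of degree less
than $p$. Comparing coefficients of $t$ finishes the proof.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For each $\alpha\in\UAut(KH)$ there is $\mu\in\Der_{>0}(\fl)$ with
$\rho(\alpha)=\rho(\exp\mu)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:pi} to $G=E/E^p$ and $Z=V/E^p$, so that $\fg=\fe$.
Because $g^p-1=(g-1)^p$, we have $B=s/\I(s)^p$. A lift $\hat\alpha$ therefore
acts on $B$. By Lemma~\ref{lem:exp}, $D=\log\hat\alpha$ is a derivation of
$\I(B)$ with image in $\I(B)^2$. Put
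\[
\delta=\pi D\lambda:\fe\longrightarrow\fe .
\]
By Lemma~\ref{lem:pi}, $\delta(\fe)\subseteq\gamma_2(\fe)$ and
\[
\delta[x,y]=\pi[D\lambda x,\lambda y]+\pi[\lambda x,D\lambda y]
=[\delta x,y]+[x,\delta y].
\]
So $\delta\in\Der_{>0}(\fe)$.

For $v\in V$ we have $(v-1)^2=0$ in $B$, and so $\lambda\bar v=v-1$. Hence
$\hat\alpha(\lambda\bar v)=\lambda\bigl(\overline{\rho(\alpha)v}\bigr)$. The
space $\lambda(\fv)$ is thus stable under $\hat\alpha$, and also under $D$,
which is a polynomial in $\hat\alpha$. As $\pi\lambda=\id$, it follows that
$\delta(\fv)\subseteq\fv$ and that $\lambda\delta=D\lambda$ on $\fv$. Let
$\mu\in\Der_{>0}(\fl)$ be induced by $\delta$, so that
$\Om(\mu)=\delta|_\fv$. Then
\[
\overline{\rho(\alpha)v}=\pi\exp(D)\lambda\bar v
=\pi\lambda\exp(\delta)\bar v=\exp(\Om(\mu))\,\bar v .
\]
By Lemma~\ref{lem:group}, $\rho(\alpha)v$ and $\rho(\exp\mu)v$ agree modulo
$E^p$. By Proposition~\ref{prop:split} they also agree modulo $C(V)$, and so
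they are equal.
\end{proof}

\begin{proposition}[graded Lazard algebras]\label{prop:graded}
Suppose that $\fl=\bigoplus_{n\ge1}\fl_n$ is graded and generated by $\fl_1$.
Then $\Aut(KH)=\Aut(H)\cdot\UAut(KH)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:pi} to $G=H$ and $Z=1$, and let $\alpha\in\Aut(KH)$ act
on $B=KH/\I^p$. Since $\lambda(\log h)\equiv h-1\pmod{\I^2}$, the map
$\lambda$ identifies $\fl_1$ with $\I/\I^2$. Take a basis $y_1,\dots,y_d$ of
$\fl_1$, and define a second basis by
$\lambda y_i'\equiv\alpha(\lambda y_i)\pmod{\I^2}$.

Let $w$ be a homogeneous Lie polynomial of degree $n$ with $w(y)=0$. Then
\[
\lambda\bigl(w(y')\bigr)=w(\lambda y')\equiv w(\alpha\lambda y)
=\alpha\lambda\bigl(w(y)\bigr)=0\pmod{\I^{n+1}} .
\]
Applying $\pi$ gives $w(y')\in\fl_n\cap\gamma_{n+1}(\fl)=0$. All relations
among the $y_i$ are sums of homogeneous ones, so $y_i\mapsto y_i'$ extends to
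an automorphism $\beta$ of $\fl$, and hence of $H$. It acts on $\I/\I^2$ as
$\alpha$ does, so $\beta^{-1}\alpha\in\UAut(KH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is Theorem~\ref{thm:main}.

By Proposition~\ref{prop:split}, the map $v\mapsto\bar v$ restricts to an
isomorphism $C(V)\to\fv=H_2(\fl)$, and $U(H)$ preserves $C(V)$. By part (1)
and Lemma~\ref{lem:group}, the elements of $U(H)$ are exactly the maps
$\rho(\exp\mu)$ with $\mu\in\Der_{>0}(\fl)$, and $\rho(\exp\mu)$ acts on
$C(V)$ as $\exp(\Om(\mu))$. If $\exp(\Om(\mu))=1$, then $\rho(\exp\mu)$ is
trivial modulo both $E^p$ and $C(V)$, hence trivial. So the action is
faithful. Finally, $\Om(\mu)$ is the logarithm of $\exp(\Om(\mu))$, which
gives $|U(H)|=|\Om(\Der_{>0}(\fl))|$. This proves (2), and (3) follows.

If $\fl$ is graded, Proposition~\ref{prop:graded} and part (1) give
$\rho(\Aut(KH))=\rho(\Aut(H))$. Now (4) follows from Lemma~\ref{lem:orbits}.
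\end{proof}

\begin{remark}[the grading]
The grading is used only in Proposition~\ref{prop:graded}. Tuzzolo has since
obtained the same factorization without it \cite[Theorem~1(2)]{Tuz26b}, so
part (4) holds for all $H$ in Theorem~\ref{thmA}. The proof above does not
use this.
\end{remark}

\section{Examples}\label{sec:examples}

Groups $U(H)$ are computed from Theorem~\ref{thmA} in \cite[\S5]{Tuz26a}.
Here we compute the derivation attached to a single automorphism.

\begin{proposition}\label{prop:formula}
The derivation $\mu$ constructed in the proof of Theorem~\ref{thm:main} is
given by \eqref{eq:mu}.
\end{proposition}
\begin{proof}
The maps $\pi$ and $\lambda$ are compatible with passing from $E/E^p$ to $H$.
So $\mu=\pi\circ\log\alpha\circ\lambda$, computed in $KH/\I^p$. In this
algebra
\[
\alpha^j(h^k)=\exp(j\log\alpha)\bigl(\exp(k\lambda(\log h))\bigr).
\]
Thus $\pi(\alpha^j(h^k))$ is a polynomial of degree less than $p$ in each of
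$j$ and $k$, and its coefficient of $jk$ is $\mu(\log h)$. For a polynomial
$f$ of degree less than $p$, the coefficient of $t$ is
$-\sum_{t\in K^\times}f(t)/t$. Apply this in both variables.
\end{proof}

\begin{example}
Let $H=H_0\times\langle y\rangle$ with $y$ of order $p$, let $z$ be a central
element of $H_0$ lying in $[H_0,H_0]$, and let $f$ be a polynomial over $K$
with $f(1)=1$. Then $f(z)$ is a central unit in $1+\I^2$ with $f(z)^p=1$. So
there is a unipotent automorphism $\alpha$ of $KH$ that fixes $H_0$ pointwise
and sends $y$ to $yf(z)$. In general it does not preserve $H$. We find
\[
\pi\bigl(\alpha^j(y^k)\bigr)=\pi\bigl(y^kf(z)^{jk}\bigr)
=k\log y+jk\,f'(1)\log z .
\]
Hence $\mu(\log y)=f'(1)\log z$, while $\mu$ vanishes on $\fl(H_0)$. So
$\alpha$ acts on $V$ as the central automorphism $y\mapsto yz^{f'(1)}$ of $H$
does.
\end{example}

\section{Open problems}\label{sec:open}

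Our argument does not settle the following question, raised in
\cite[Problem~6.2]{Tuz26a}.

\begin{problem}[class $p-1$]
Does Theorem~\ref{thmA}(1) remain true when $c=p-1$? Formula \eqref{eq:mu}
still defines a candidate for $\mu$, since Lemmas~\ref{lem:exp}
and~\ref{lem:pi} apply to $KH/\I^p$. But $E/E^p$ may now have class $p$, and
then it has no Lazard logarithm with which to compare the two actions on $V$.
\end{problem}

\end{document}
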